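# Axions above the QCD Line in SO(32) Heterotic String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that no axion can lie above the QCD line when the Standard Model is embedded in one simple factor of the heterotic gauge group. We show that the alignment of photon and gluon couplings behind this bound is equivalent to the vanishing of one cohomology class. The class vanishes for an embedding in a single $E_8$, but in general not for $SO(32)$. We then construct a supersymmetric three-family $SO(32)$ compactification with a global $U(1)$ that has an electromagnetic anomaly and no colour anomaly. A $\mathbb Z_{20}$ gauge symmetry forbids every operator violating this $U(1)$ with fewer than ten fields, whichever instanton generates it. In any vacuum where the $U(1)$ is broken at a scale $\varphi$ and the charged fermions are massive, the ratio of photon coupling to axion mass grows at least as $\varphi^{-5}$. At $\varphi=10^9$ GeV it exceeds the QCD line by four orders of magnitude or more.

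## 1 Introduction

The couplings of axions to gauge fields are fixed by anomalies, so they survive unchanged from the string scale to the laboratory. This makes them a rare tool for testing whole classes of string vacua. Building on their result for grand unified theories [1], Agrawal, Nee and Reig argued [2] that every heterotic axion obeys

$$
\frac{|g_{a\gamma\gamma}|}{m_a}\le R_{\rm QCD}\equiv\frac{\alpha_{\rm em}}{2\pi}\,\frac{|r-1.92|}{\Lambda_{\rm QCD}^2}
\tag{1.1}
$$

if the Standard Model (SM) lies in $SO(32)$ or in one $E_8$. Here $r$ is the ratio of the electromagnetic and colour embedding levels, and $\Lambda_{\rm QCD}^4=(75.5\ {\rm MeV})^4$ is the topological susceptibility [3].

Reig and Weigand [4] extended the analysis to embeddings in both $E_8$ factors. They concluded that an axion far above the line (1.1) would exclude the perturbative heterotic and type I strings, a conclusion adopted in [5]. Related bounds exist for F-theory [6].

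In this paper we determine when the argument for (1.1) applies, and show that the bound can fail outside that range. On a smooth Calabi–Yau threefold $K$ without five-branes, the electromagnetic and QCD angles satisfy

$$
\theta_\gamma-r\,\theta_3=\int_K b\wedge\Delta ,
\tag{1.2}
$$

where $b$ is the internal $B$-field and $\Delta\in H^4(K,\mathbb Q)$ is determined by the gauge bundle. The argument for (1.1) applies precisely when $\Delta=0$.

Our main result is an explicit $SO(32)$ model with $\Delta\neq0$, three families and the standard levels $(1,1;5/3)$, whose axions satisfy

$$
\Big(\sum_i\frac{g_i^2}{m_i^2}\Big)^{1/2}\gtrsim\frac{\alpha_{\rm em}}{\pi}\frac{M^3}{\varphi^5}
\simeq1.5\times10^4\,R_{\rm QCD}\left(\frac{M}{10^{17}\,{\rm GeV}}\right)^3\left(\frac{10^9\,{\rm GeV}}{\varphi}\right)^5 .
\tag{1.3}
$$

Here $M$ is the cutoff and $\varphi$ is the scale at which a global $U(1)$ is broken. The background, its chiral spectrum, the anomalies and the selection rule are derived exactly. Equation (1.3) then follows from effective field theory power counting, in the class of vacua defined in section 6. As in [2, 4], we do not stabilise the moduli. Nor do we compute Yukawa couplings.

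Several ingredients are known. Non-universal gauge kinetic functions for $SO(32)$ were derived in [7] and used in [8]. The closest work is that of Koga and Otsuka [9]. They find non-proportional photon and gluon couplings in the $SO(16)\times SO(16)$ string, and discuss the same effect for $SO(32)$. In their analysis the masses of the colour-neutral axions depend on additional potentials.

Non-proportional couplings alone do not violate (1.1), because instantons can make the extra axions heavy, as happens in [6]. The new step here is an *upper* bound on the mass in an explicit compactification. For this we combine axions from matter phases at a split bundle [10], discrete remnants of massive $U(1)$s [11], and the protection of accidental axions by discrete symmetries [12]. Earlier $SO(32)$ models of the SM include [13, 14].

Section 2 reviews the QCD line and section 3 computes $\Delta$. Section 4 derives the selection rule and section 5 gives the model. We obtain (1.3) in section 6 and turn to experiments in section 7.

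## 2 Review of the QCD line

Collect the gauge-invariant axions in a vector $\vartheta$. With the phases of the fermion masses included, their couplings are

$$
\mathcal L=\frac{\alpha_s}{8\pi}\theta_3\,G\tilde G+\frac{\alpha_{\rm em}}{8\pi}\theta_\gamma F\tilde F,\qquad \theta_3=N\cdot\vartheta,\quad\theta_\gamma=E\cdot\vartheta .
\tag{2.1}
$$

Write the Hessian of the potential as $H=\Lambda_{\rm QCD}^4NN^T+H_0$. Let $v_i$ be the mass eigenvectors, orthonormal in the kinetic metric. Then $H^{-1}=\sum_iv_iv_i^T/m_i^2$ and $g_i=\frac{\alpha_{\rm em}}{2\pi}\,e\cdot v_i$, where $e=E-1.92N$. The Cauchy–Schwarz inequality gives

$$
\sum_i\frac{g_i^2}{m_i^2}=\Big(\frac{\alpha_{\rm em}}{2\pi}\Big)^2e^TH^{-1}e=\Big(\frac{\alpha_{\rm em}}{2\pi}\Big)^2\sup_v\frac{(e\cdot v)^2}{v^THv}.
\tag{2.2}
$$

This is a form of the sum rules of [15, 16]. The sum is infinite if a massless state couples to photons.

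If $E=rN$ and $H_0\ge0$, the right side is at most $R_{\rm QCD}^2$, which gives (1.1). The condition on $H_0$ excludes cancellations against the QCD mass.

If instead some direction $v$ has $N\cdot v=0$, then for any kinetic and mass mixing

$$
\sum_i\frac{g_i^2}{m_i^2}\ge\Big(\frac{\alpha_{\rm em}}{2\pi}\Big)^2\frac{(E\cdot v)^2}{v^THv}.
\tag{2.3}
$$

To exceed the QCD line it is therefore enough to find one sufficiently flat direction with $N\cdot v=0$ and $E\cdot v\neq0$.

## 3 Matching anomalies from 10d to 4d

Let $a$ be the model-independent axion, with period $2\pi$. Normalise $b$ so that $b\sim b+2\pi\omega$ for $\omega\in H^2(K,\mathbb Z)$. We write $c_2=c_2(TK)$, and products of total degree six are integrated over $K$. The model-dependent couplings come from the Green–Schwarz term $-\int b\wedge X_8$ [17], whose reduction is treated in [7, 18].

### 3.1 The $SO(32)$ theory

Let $\pm x_j$, $j=1,\dots,16$, be the Chern roots of the vector representation. Omitting purely gravitational terms,

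$$
X_8=\frac{{\rm tr}\mathcal F^4-\frac18{\rm tr}\mathcal F^2\,{\rm tr}\mathcal R^2}{24(2\pi)^4}=\frac1{12}\sum_jx_j^4+\frac{c_2}{24}\sum_jx_j^2 .
\tag{3.1}
$$

Split $x_j=L_j+F_j$ into internal and four-dimensional parts. The terms quadratic in $F_j$, together with the universal coupling of $a$, are $\frac12\sum_j\theta_jF_j\wedge F_j$ with

$$
\theta_j=a-b\cdot\Big(L_j^2+\frac{c_2}{12}\Big).
\tag{3.2}
$$

Under an abelian gauge transformation with parameters $\lambda_k$, the axions shift by

$$
\delta b=\sum_k\lambda_kL_k,\qquad\delta a=-\sum_k\lambda_k\Big(\frac{L_k^3}{3}+\frac{c_2L_k}{12}\Big).
\tag{3.3}
$$

The normalisations can be checked against the spectrum. The net number of chiral multiplets of weight $x_k\pm x_j$ is $\chi(L_k\pm L_j)$, where

$$
\chi(L)=\frac{L^3}{6}+\frac{c_2L}{12},\qquad\chi(A+B)=\chi(A)+\chi(B)+\tfrac12(A^2B+AB^2).
\tag{3.4}
$$

Equations (3.2) and (3.3) give $\delta\theta_j=-\sum_k\lambda_k[\chi(L_k+L_j)+\chi(L_k-L_j)]$, which cancels the triangle anomaly.

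Let $Q_j$ be the components of electric charge. Let $T_j$ be those of a colour Cartan generator with ${\rm tr}_{\bf 3}T^2=\frac12$. Then

$$
\theta_\gamma=2\sum_jQ_j^2\theta_j,\qquad\theta_3=2\sum_jT_j^2\theta_j,\qquad r=\frac{\sum_jQ_j^2}{\sum_jT_j^2}.
$$

This gives (1.2) with

$$
\Delta=-2\sum_j\big(Q_j^2-rT_j^2\big)L_j^2 .
\tag{3.5}
$$

For non-abelian bundles the $L_j$ are read as Chern roots.

In [2] the mixed part of ${\rm tr}\mathcal F^4$ was taken to vanish because the SM generators commute with the background and differ from it. That trace is proportional to $\sum_jQ_j^2L_j^2$, and every weight carrying both charge and flux contributes to it.

The class (3.5) does vanish if the bundles seen by the SM-charged weights all have the same ${\rm ch}_2/{\rm rank}$. An example is $SU(5)\subset U(5)$ broken only by Wilson lines.

### 3.2 The $E_8\times E_8$ theory

Define $p_i=\frac12\langle x^{(i)},x^{(i)}\rangle$ for the two factors, with background values $\bar p_i$. Then

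$$
X_8=\tfrac16\big(p_1^2+p_2^2-p_1p_2\big)+\tfrac1{12}c_2(p_1+p_2),\qquad\bar p_1+\bar p_2+c_2=0 .
\tag{3.6}
$$

The terms linear in the four-dimensional part of $p_i$ give the two angles $\theta^{(1,2)}=a\mp\frac14b\cdot(\bar p_1-\bar p_2)$.

With abelian flux, $p_i$ also has a mixed part $u_i\wedge F$, where $F$ is the electromagnetic field and $u_i=\langle Q^{(i)},L^{(i)}\rangle$. This part was omitted in [2]; its effect on hypercharge is studied in [4]. A massless photon does not shift $b$, so $u_1=-u_2\equiv u$. The mixed parts then contribute $\frac12u^2F^2$ to $X_8$, and $-2b\cdot u^2$ to $\theta_\gamma$.

If $k_\gamma^{(2)}$ and $k_3^{(2)}$ are the levels in the second factor, we obtain

$$
\Delta=\tfrac12\big(k_\gamma^{(2)}-rk_3^{(2)}\big)(\bar p_1-\bar p_2)-2u^2 .
\tag{3.7}
$$

When the SM lies in the first $E_8$, both of these levels vanish and so does $u=-u_2$. Hence $\Delta=0$ for every bundle.

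### 3.3 Axions from matter fields

A $U(1)$ made massive by (3.3) leaves a perturbative global symmetry that acts on matter alone. Its anomalies are opposite to the shifts of the angles, so by (1.2) they obey

$$
E-rN=-\Delta\cdot\sum_k\lambda_kL_k .
\tag{3.8}
$$

Thus $\Delta=0$ aligns the couplings of $a$, of $b$, and of the Goldstone bosons of these symmetries. These are the axions considered in [2], and (1.1) follows for them. Conversely, if $\Delta\ne0$, some shift of $(a,b)$ changes $\theta_\gamma$ at fixed $\theta_3$.

## 4 A selection rule for all instantons

Suppose that a line bundle $L_X$ occurs $n_X$ times among the $L_j$, giving a factor $U(n_X)$ that commutes with the SM. Let $X$ be its $U(1)$ charge, with $X=1$ on the fundamental. Let $L_C$ be the line bundle of colour, and assume

$$
n_XL_X=\kappa\,\omega,\qquad\omega^3=c_2\,\omega=L_C^2\,\omega=0,
\tag{4.1}
$$

for an integral class $\omega$ and a positive integer $\kappa$. Then:

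> Every gauge-invariant operator has total matter charge $X$ divisible by $\mathcal N={\rm lcm}(\kappa,n_X)$. An operator that violates the global $U(1)_X$ therefore contains at least $\mathcal N/2$ fields charged under it.

To prove this, note from (3.3) and (4.1) that a $U(1)_X$ gauge transformation acts as $\delta b=\kappa\lambda\omega$ and $\delta a=\delta\theta_3=0$. For $\lambda=2\pi/\kappa$ it shifts $b$ by a period at fixed $\theta_3$, so it acts trivially on the closed-string axions. It multiplies a matter operator by $e^{2\pi iX/\kappa}$, and hence $\kappa$ divides $X$.

Invariance under the centre of $SU(n_X)$ requires that $n_X$ divide $X$. Finally, all light charged matter comes from the adjoint of $SO(32)$ and so has $|X|\le2$.

The rule makes no reference to the size of any instanton action. It applies equally to worldsheet, five-brane and gauge instantons, and it survives supersymmetry breaking.

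## 5 A three-family compactification

We now realise (4.1) with $\mathcal N=20$ and a non-zero electromagnetic anomaly.

### 5.1 The geometry

Let $K$ be a generic smooth Weierstrass fibration over $B=dP_3$, with section $\sigma$ and fibre class $f$. The Picard group of $B$ has basis $l,e_1,e_2,e_3$, and $c_1\equiv c_1(B)=3l-e_1-e_2-e_3$ has $c_1^2=6$. We use the same symbols for pull-backs. The standard formulae [19] give

$$
\sigma^2=-\sigma c_1,\qquad c_2=12\,\sigma c_1+72f .
\tag{5.1}
$$

Define

$$
\eta=\sigma-\tfrac16c_1,\quad\omega_1=e_1-e_2,\quad\omega_2=e_1+e_2-2e_3,\quad\omega_3=l-e_1-e_2-e_3 .
$$

On $B$, the $\omega_i$ are orthogonal to each other and to $c_1$. All our fluxes have the form

$$
L=n\eta+\ell,\qquad\ell=\sum_i\ell_i\omega_i,\qquad(\ell,\ell')\equiv2\ell_1\ell_1'+6\ell_2\ell_2'+2\ell_3\ell_3' .
$$

From (5.1), the non-zero intersection numbers are

$$
\eta^3=\tfrac{19}2,\quad\eta^2c_1=-8,\quad\eta c_1^2=6,\quad\eta\,\ell\,\ell'=-(\ell,\ell'),\quad c_2\eta=-12,\quad c_2c_1=72 .
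\tag{5.2}
$$

It follows that

$$
\chi(L)=\tfrac{19}{12}n^3-n-\tfrac12n|\ell|^2,\qquad L\,L'^2=-2n'(\ell,\ell')\quad\text{if }n=0 .
\tag{5.3}
$$

### 5.2 The gauge background

The sixteen fluxes are listed in table 1. The last column is written in the basis $(\sigma;l,e_1,e_2,e_3)$.

| Flux | Copies | $Y$ | $n$ | $\ell$ | $(\ell,\ell)$ | $L-\frac12\omega_1$ |
|---|---|---|---|---|---|---|
| $L_C$ | 3 | 1/6 | 0 | (3/2, 0, 3) | 45/2 | (0; 3, −2, −4, −3) |
| $L_W$ | 2 | 0 | 1 | (1/2, −2/3, −1/2) | 11/3 | (1; −1, 0, 0, 2) |
| $U_1$ | 1 | 1/2 | 1 | (1/2, 1/3, −1/2) | 5/3 | (1; −1, 1, 1, 0) |
| $U_2$ | 1 | 1/2 | −1 | (−1/2, −1/3, −1/2) | 5/3 | (−1; 0, −1, 1, 1) |
| $U_3$ | 1 | 1/2 | 0 | (−3/2, 0, −2) | 25/2 | (0; −2, 0, 4, 2) |
| $L_X$ | 4 | 0 | 0 | (−5/2, 0, 0) | 25/2 | (0; 0, −3, 3, 0) |
| $G_0$ | 1 | 0 | 0 | (0, 1/2, 1) | 7/2 | (0; 1, −1, 0, −2) |
| $G_1$ | 1 | 0 | 1 | (−1/2, 1/3, −1/2) | 5/3 | (1; −1, 0, 2, 0) |
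| $G_2$ | 1 | 0 | 2 | (0, 1/6, 0) | 1/6 | (2; −1, 0, 1, 0) |
| $G_3$ | 1 | 0 | 3 | (−1/2, 0, 1/2) | 1 | (3; −1, −1, 1, 0) |

*Table 1. The gauge background and the hypercharge embedding.*

The ten classes are non-zero and distinct up to sign. The commutant is therefore $U(3)\times U(2)\times U(4)\times U(1)^7$. The SM levels are $k_3=k_2=1$ and $k_Y=2\sum_jY_j^2=5/3$, so $r=8/3$.

We will need the vectors

$$
s_W=\ell_W=(\tfrac12,-\tfrac23,-\tfrac12),\quad s_U=\sum_Un\ell=(1,\tfrac23,0),\quad s_G=\sum_Gn\ell=(-2,\tfrac23,1).
\tag{5.4}
$$

**Flux quantisation.** The last column is integral. Its sum with multiplicities is $(8;2,-20,10,-4)$, which is even. On any curve, the sixteen fluxes are therefore all integers or all half-odd integers, and have even sum. They define a ${\rm Spin}(32)/\mathbb Z_2$ bundle without vector structure [20].

**Bianchi identity.** We require $c_2+\frac12\sum_jL_j^2=0$. Intersecting with $c_1$, the $\omega_i$ and $\eta$ turns this into

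$$
\sum_jn_j^2=18,\qquad\sum_jn_j\ell_j=0,\qquad\sum_j|\ell_j|^2=147 .
$$

The first sum is $2+1+1+1+4+9=18$. The second is $2s_W+s_U+s_G=0$. The third is

$$
\tfrac{135}2+\tfrac{22}3+\tfrac{10}3+\tfrac{25}2+50+\tfrac72+\tfrac53+\tfrac16+1=147 .
$$

No five-branes are needed.

**Supersymmetry.** The class $J=t(\sigma+xc_1)$ is Kähler for $t>0$ and $x>1$. It satisfies $J^2\ell=0$ and $J^2\eta=t^2(6x^2-14x+7)$. All slopes vanish at

$$
x=\frac{7+\sqrt7}{6}\simeq1.61 ,
$$

so the Hermitian Yang–Mills equations have a solution inside the Kähler cone. The scale $t$ and the dilaton are free at this order.

**Massless hypercharge.** Table 1 gives $L_C+U_1+U_2+U_3=0$. Also $L_C^3=U_3^3=0$ and $U_1^3=-U_2^3=9/2$. Both shifts in (3.3) therefore vanish for $\lambda_j\propto Y_j$.

**Selection rule.** We have $4L_X=-10\,\omega_1$, and (5.2) gives the remaining conditions in (4.1). Hence $\mathcal N={\rm lcm}(10,4)=20$.

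### 5.3 Spectrum and anomalies

Equations (5.3) and (5.4) give

$$
L_C\cdot\Big(L_W^2,\sum_iU_i^2,\sum_kG_k^2\Big)=(3,-6,0),\qquad
L_X\cdot\Big(L_W^2,\sum_iU_i^2,\sum_kG_k^2\Big)=(5,10,-20).
\tag{5.5}
$$

In addition $\sum_i\chi(U_i)=0$, $\sum_iU_i=-L_C$, and $\chi$ vanishes on every class with $n=0$. Inserting these facts in (3.4) gives table 2. Sums over $i$, $k$ and the sign $\pm$ in the second column are understood.

| $SU(3)\times SU(2)\times SU(4)$, $Y$ | Line bundles | $X$ | Net number |
|---|---|---|---|
| $(\mathbf3,\mathbf2,\mathbf1)_{1/6}$ | $L_C\pm L_W$ | 0 | 3 |
| $(\bar{\mathbf3},\mathbf1,\mathbf1)_{-2/3}$ | $-L_C-U_i$ | 0 | 3 |
| $(\bar{\mathbf3},\mathbf1,\mathbf1)_{1/3}$ | $U_i-L_C$ and $2L_C$ | 0 | 3 + 0 |
| $(\mathbf1,\mathbf2,\mathbf1)_{-1/2}$ | $-U_i\pm L_W$ | 0 | 3 |
| $(\mathbf1,\mathbf1,\mathbf1)_{1}$ | $U_i+U_j$, $i<j$ | 0 | 3 |
| $(\mathbf3,\mathbf1,\mathbf1)_{1/6}$ | $L_C\pm G_k$ | 0 | 0 |
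| $(\mathbf1,\mathbf1,\mathbf1)_{1/2}$ | $U_i\pm G_k$ | 0 | 0 |
| $(\mathbf3,\mathbf1,\mathbf4)_{1/6}$ | $L_X+L_C$ | 1 | 0 |
| $(\bar{\mathbf3},\mathbf1,\mathbf4)_{-1/6}$ | $L_X-L_C$ | 1 | 0 |
| $(\mathbf1,\mathbf2,\mathbf4)_{0}$ | $L_X\pm L_W$ | 1 | 5 |
| $(\mathbf1,\mathbf1,\mathbf4)_{1/2}$ | $L_X+U_i$ | 1 | 5 |
| $(\mathbf1,\mathbf1,\mathbf4)_{-1/2}$ | $L_X-U_i$ | 1 | 5 |
| $(\mathbf1,\mathbf1,\mathbf4)_{0}$ | $L_X\pm G_k$ | 1 | −20 |
| $(\mathbf1,\mathbf1,\mathbf6)_{0}$ | $2L_X$ | 2 | 0 |

*Table 2. Net numbers of chiral multiplets.*

The remaining fields are singlets, and an even number of doublets $(\mathbf1,\mathbf2,\mathbf1)_0$ from $L_W\pm G_k$. Under the SM, the chiral spectrum is exactly three families.

The colour and electromagnetic anomalies of $X$ are

$$
N_X=0,\qquad E_X=2\sum XQ^2=2\Big[5\cdot4\cdot\tfrac12+10\cdot4\cdot\tfrac14\Big]=40 .
\tag{5.6}
$$

As a check, (3.5) gives $\Delta=\frac52L_C^2-L_W^2-\frac12\sum_iU_i^2$. Equation (3.8) then returns $-4L_X\cdot\Delta=40$. The $SU(2)$ anomaly of $X$ is 20 and its $SU(4)$ anomaly is zero, both consistent with the selection rule.

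## 6 4d EFT and phenomenology

### 6.1 The bound on the axion mass

Consider any vacuum of this model with the following properties.

1. Colour is unbroken, and the photon is the only massless abelian gauge field.
2. All coloured or electrically charged fermions obtain their masses from couplings that conserve $X$.
3. All order parameters that break $U(1)_X$ are at most of order $\varphi\ll M$.

No restriction is placed on the expectation values of $X$-neutral fields or on the scale of supersymmetry breaking. We use the usual power counting, with Wilson coefficients at most of order one in units of $M$.

Rotate the vacuum by $e^{iX\vartheta}$, and call this direction $v$. By property 2 and (5.6), $N\cdot v=0$ and $|E\cdot v|=40$. Since $\theta_\gamma$ is gauge invariant, $v$ is a physical direction and is not eaten by a gauge field.

Neither QCD nor the strong dynamics of a subgroup of $SU(4)$ lifts this direction, because the corresponding anomalies vanish. Weak instantons violate $B+L$. They contribute to the vacuum energy only together with further symmetry-violating operators, and they obey the rule of section 4.

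By that rule, every term depending on $\vartheta$ carries a non-zero multiple of 20 units of $X$. Each insertion of $\varphi$ supplies at most two units. The leading term is therefore

$$
V(\vartheta)=-C\,\frac{\varphi^{10}}{M^6}\cos(20\vartheta+\delta),\qquad C\lesssim1 ,
\tag{6.1}
$$

and higher harmonics are suppressed by further powers of $(\varphi/M)^{10}$. Hence $v^THv\lesssim400\,C\varphi^{10}/M^6$, and (2.3) gives

$$
\Big(\sum_i\frac{g_i^2}{m_i^2}\Big)^{1/2}\gtrsim\frac{\alpha_{\rm em}}{2\pi}\,\frac{40\,M^3}{20\sqrt C\,\varphi^5}.
\tag{6.2}
$$

Setting $C=1$ gives (1.3). This choice is conservative, since $C$ is itself an instanton amplitude.

If there are $n_a$ axions, at least one mass eigenstate has $|g_i|/m_i$ as large as (6.2) divided by $\sqrt{n_a}$. No coloured fermion needs $U(1)_X$ breaking to become massive, so $\Lambda_{\rm QCD}$ need not decrease with $\varphi$. The violation of (1.1) is therefore parametric in $\varphi/M$, and it requires neither a large cycle nor a large string coupling.

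### 6.2 Breaking the symmetry

The fields needed for such a vacuum are present.

Let $\Phi$ and $\bar\Phi$ denote the multiplets $(\mathbf1,\mathbf1,\mathbf6)$ with $X=\pm2$. They are counted by $H^1(K,\mathcal O(\pm5\omega_1))=H^1(B,\mathcal O(\pm5\omega_1))$. On $B$ these bundles are non-trivial and of degree zero, so $h^0=h^2=0$. Riemann–Roch then gives $h^1=24$ for each sign.

These fields deform the rank-eight bundle built from $\pm L_X$, which is pulled back from $B$. The obstruction space $H^2(B,{\rm ad})$ vanishes by Serre duality, so the deformations are $F$-flat at tree level. Expectation values of $\Phi$ and $\bar\Phi$ of equal size, proportional to a symplectic form, are also $D$-flat. The one-loop Fayet–Iliopoulos term of $X$ is proportional to $\delta a$ in (3.3), which is zero. Thus $\varphi$ is a modulus, and it can be small.

There are also SM singlets with $X=0$ in

$$
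2L_W,\quad U_1-U_3,\quad U_3-U_2,\quad G_1\pm G_0,\quad G_2\pm G_0,\quad G_3\pm G_0 .
$$

By (5.3) their indices are $-4$, $-6$, $-3$, $(-2,-2)$, $(6,8)$ and $(30,36)$, so all of them exist. Their expectation values break the ten $U(1)$ factors to hypercharge, baryon number and $X$.

The remaining symmetries allow masses for all the exotic charged states. Those that are chiral under $X$ become massive through couplings of the form $\bar\Phi\,\mathbf4\,\mathbf4$. We have not computed these couplings, nor solved for the $X$-neutral expectation values induced by the other one-loop Fayet–Iliopoulos terms. Properties 1 and 2 thus rest on the customary assumption that these singlets can be switched on and that the allowed couplings are generic.

In the simplest case only $\Phi$ and $\bar\Phi$ break $U(1)_X$, and the other axions are heavier. With $\varphi^2=|\langle\Phi\rangle|^2+|\langle\bar\Phi\rangle|^2$, the canonically normalised axion is $2\sqrt2\,\varphi\,\vartheta$. For $M=10^{17}$ GeV,

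$$
|g_{a\gamma\gamma}|=1.6\times10^{-11}\,{\rm GeV}^{-1}\left(\frac{10^9\,{\rm GeV}}{\varphi}\right),\qquad
m_a\lesssim7\,\mu{\rm eV}\,\sqrt C\left(\frac{\varphi}{10^9\,{\rm GeV}}\right)^4 .
\tag{6.3}
$$

## 7 Experimental implications

At $\varphi=10^9$ GeV, an axion on the QCD line with the coupling (6.3) would have a mass of $0.1$ eV. The axion found here is lighter by a factor of at least $10^4$.

Even for $C=1$, it lies above the line for all $\varphi\lesssim7\times10^9$ GeV. The CAST limit $|g_{a\gamma\gamma}|<5.8\times10^{-11}\,{\rm GeV}^{-1}$ [21] requires $\varphi\gtrsim3\times10^8$ GeV, where the excess is about $6\times10^6$. Between these values the coupling is in the range targeted by helioscopes, haloscopes and astrophysical searches, which already constrain part of it. Smaller $C$ widens the range.

A signal above the QCD line would still exclude smooth compactifications with $\Delta=0$, for the axions of section 3.3 and with $H_0\geq0$. This class includes all embeddings in a single $E_8$. Anomaly matching does not extend that exclusion to $SO(32)$. The same holds for the type I string, which shares the topological data used here.

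The mechanism requires electroweak fermions with masses at or below $\varphi$. Appendix A estimates that their effect on the running is compatible with the measured gauge couplings.

## 8 Conclusion

A simple ten-dimensional gauge group does not by itself align the photon and gluon couplings of heterotic axions. The condition for alignment is $\Delta=0$, with $\Delta$ given by (3.5) or (3.7). It holds automatically in a single $E_8$, which has no independent quartic invariant. It can fail in $SO(32)$, which has one.

In the model of table 1, the flux that misaligns the couplings also leaves a $\mathbb Z_{20}$ gauge symmetry, and this keeps the colour-neutral axion light. In the vacua of section 6, the upper bound (1.1) is replaced by the lower bound (1.3). Stabilising the moduli, explaining the size of $\varphi$ and obtaining a high-quality QCD axion in the same vacuum remain open problems.

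## Appendix A: Gauge couplings

This appendix is an estimate, and is not used in deriving (1.3).

Holomorphy completes (3.2) to

$$
\alpha_j^{-1}=s-J\cdot\Big(L_j^2+\frac{c_2}{12}\Big),
$$

where $s={\rm Vol}(K)/g_s^2$ in string units. At the supersymmetric value of $x$,

$$
{\rm Vol}(K)=3.93\,t^3,\qquad\frac{Jc_2}{12}=9.65\,t,\qquad-JL^2=t\big(4.69\,n^2+|\ell|^2\big).
$$

With $s_0=s-9.65\,t$, table 1 gives

$$
\alpha_3^{-1}=s_0+22.5\,t,\qquad\alpha_2^{-1}=s_0+8.36\,t,\qquad\alpha_Y^{-1}=\tfrac53s_0+16.36\,t .
$$

For $t=1.75$ and $s=24.6$, these are approximately $(47,22,41.5)$.

Now suppose that the superpartners and all vector-like pairs lie near $M=10^{17}$ GeV. One-loop SM running of the measured couplings gives $(47,47,60.7)$ at that scale. The twenty $X$-chiral doublets lower $\alpha_2^{-1}(M)$ by $\frac{10}{3\pi}\ln(M/m_2)$. The forty $X$-chiral singlets of hypercharge $\pm\frac12$ lower $\alpha_Y^{-1}(M)$ by $\frac{10}{3\pi}\ln(M/m_1)$.

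The two sets of couplings agree for $m_2\sim10^7$ GeV and $m_1\sim10^9$ GeV, which is consistent with $\varphi\sim10^9$ GeV. At this point $g_s^2\simeq0.86$, the smallest curve has area $1.06$, and the one-loop terms are comparable to $s$. The match is therefore at the edge of perturbative control, and it neglects heavy thresholds.
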